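# Piecewise symmetric tensors beyond intervals: homology, higher rank, and halfshuffle generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotter and Preiß proved that tensor space is the orthogonal sum of the piecewise symmetric and the piecewise alternating tensors. We prove two generalizations. The first allows any downward closed family of ways to cut a circle into arcs. A third summand then appears, and we compute it as a sum of hook Schur modules whose multiplicities are the Betti numbers of the family. The second allows pieces of arbitrary ranks $r_1,\dots,r_m$. It determines all relations on the signatures of paths made of $m$ flat pieces of these dimensions. When this ideal of relations is nonzero, we show that it is finitely generated under the halfshuffles exactly when $r_1+\dots+r_m\le 2$. This proves a conjecture of Lotter and Preiß and answers their finite generation question.

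## 1. Introduction

Let $V=\mathbb R^d$ and $[k]=\{1,\dots,k\}$. We identify words of length $k$ in the letters $1,\dots,d$ with the standard orthonormal basis of $V^{\otimes k}$. All tensor decompositions below are defined over $\mathbb Q$, so they hold over every field of characteristic zero.

For a set partition $\pi$ of $[k]$, let $\mathrm{Sym}_\pi$ and $\mathrm{Alt}_\pi$ be the spaces of tensors that are symmetric, respectively alternating, in each block of $\pi$. We write $\mathbb S_\lambda V$ for the Schur module of shape $\lambda$.

Let $T=\bigoplus_{k\ge0}V^{\otimes k}$, with concatenation written as juxtaposition, and let $T_+=\bigoplus_{k\geq 1}V^{\otimes k}$. We call $V^{\otimes k}$ *level* $k$ of $T$. The level $k$ signature of a piecewise $C^1$ path $X$ is
$$\sigma^{(k)}(X)=\int_{t_1<\dots<t_k}X'(t_1)\otimes\dots\otimes X'(t_k)\,dt .$$
The *vanishing ideal* of a class of paths consists of the elements of $T$ that pair to zero with the signature $(\sigma^{(k)}(X))_k$ of every path in the class.

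### 1.1 Previous results

Let $\mathrm{PwS}^k_m$ and $\mathrm{PwA}^k_m$ be the sums of the spaces $\mathrm{Sym}_\pi$, respectively $\mathrm{Alt}_\pi$, over all partitions of $[k]$ into at most $m$ intervals. The main theorem of Lotter and Preiß [LP, Theorem 1.1] is the orthogonal decomposition
$$V^{\otimes k}=\mathrm{PwS}^k_m\oplus \mathrm{PwA}^k_{k-m}\qquad(0\le m\le k).\tag{1}$$
They deduce that $\bigoplus_{k>m}\mathrm{PwA}^k_{k-m}$ is the vanishing ideal of piecewise linear paths with at most $m$ segments. For $m=2$ they conjecture that it is generated in levels 3 and 4 as a halfshuffle ideal [LP, Conjecture 5.3]. They leave open whether it is finitely generated in this sense for every $m$.

Three other bodies of work are relevant.

- The fixed spaces of the transpositions $(1\,2),\dots,(k-1\;k)$ generate a distributive lattice. This is Backelin's criterion applied to the Koszul algebra $\mathrm{Sym}\,V$; see [PP, Va], and compare Solomon [So]. It gives the analogue of (1) for every family of partitions into intervals.
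- Adin, Reiner and Roichman [ARR] studied partitions into cyclic arcs at the level of characters. They proved that affine ribbon Schur functions have nonnegative coefficients on non-hook shapes. They also interpreted these functions through Euler characteristics in the Steinberg torus of [DPS].
- Symmetrizers with at most $r$ arbitrary blocks are complementary to antisymmetrizers on $r+1$ positions. This is classical invariant theory [DP], and Grinberg [Gr] gives an elementary treatment. Preiß [Pr] studies the corresponding paths in a single subspace.

### 1.2 New results

**Cutting a circle.** Let $k\ge2$ and place $1,\dots,k$ on a circle. Gap $i$ lies between $i$ and $i+1$, taken modulo $k$. A nonempty set $C\subseteq[k]$ of gaps cuts the circle into $|C|$ arcs, which form a partition $\pi(C)$.

Let $\Delta$ be a simplicial complex on the gaps, meaning any family of subsets of $[k]$ closed under taking subsets. Its Alexander dual is $\Delta^\vee=\{C:[k]\setminus C\notin\Delta\}$. Put
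$$S_\Delta=\sum_{\varnothing\ne C\in\Delta}\mathrm{Sym}_{\pi(C)},\qquad A_\Delta=\sum_{\varnothing\ne C\in\Delta^\vee}\mathrm{Alt}_{\pi(C)} .$$
Reduced homology has real coefficients. It vanishes for $\Delta=\varnothing$, and $\widetilde H_{-1}(\{\varnothing\})=\mathbb R$.

**Theorem A.** *For every $\Delta$ there is an orthogonal decomposition into $\mathrm{GL}(V)$-modules*
$$V^{\otimes k}=S_\Delta\oplus A_\Delta\oplus R_\Delta,\qquad R_\Delta\cong\bigoplus_{j=0}^{k-1}\mathbb S_{(k-j,1^j)}V\otimes\widetilde H_{j-1}(\Delta).$$
*In particular, $V^{\otimes k}=S_\Delta\oplus A_\Delta$ if and only if $\widetilde H_i(\Delta)=0$ for all $i\le d-2$.*

To recover (1), take $\Delta=\{C:|C\setminus\{k\}|<m\}$. This complex is a cone or is empty, so $R_\Delta=0$. Its dual is $\{C:|C\setminus\{k\}|<k-m\}$. Adding the cut $k$ only enlarges the summands, so $S_\Delta=\mathrm{PwS}^k_m$ and $A_\Delta=\mathrm{PwA}^k_{k-m}$. More generally, the classical distributivity above covers the case of cones.

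Theorem A also gives a cyclic version of (1). Let $\mathrm{CS}^k_m$ and $\mathrm{CA}^k_m$ be the sums of the spaces $\mathrm{Sym}_\pi$, respectively $\mathrm{Alt}_\pi$, over partitions into at most $m$ arcs. For $0\le m<k$, the complex $\{C:|C|\le m\}$ has reduced homology only in degree $m-1$, of dimension $\binom{k-1}{m}$. This is the full multiplicity of $\mathbb S_{(k-m,1^m)}V$ in $V^{\otimes k}$. Hence
$$V^{\otimes k}=\mathrm{CS}^k_m\oplus\mathrm{CA}^k_{k-m-1}\oplus\bigl(\text{isotypic component of type }(k-m,1^m)\bigr).\tag{2}$$

**Pieces of higher rank.** Let $\mathbf r=(r_1,\dots,r_m)$ be a sequence of positive integers, and put $n=r_1+\dots+r_m$.

- A *cutting* divides $[k]$ into consecutive, possibly empty, intervals $L_1,\dots,L_m$.
- An *$\mathbf r$-partition* is obtained from a cutting by dividing each $L_i$ into at most $r_i$ arbitrary blocks.
- An *$\mathbf r$-chain* is a sequence $(B_1,\dots,B_m)$ of subsets of $[k]$ with $|B_i|=r_i+1$ and $\max B_i\le\min B_{i+1}$.
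- A word is *bad* if it is strictly decreasing on every member of some $\mathbf r$-chain. Otherwise it is *good*.

Define
$$P^k_{\mathbf r}=\sum_{\mathbf r\text{-partitions }\pi}\mathrm{Sym}_\pi,\qquad I^k_{\mathbf r}=\sum_{\mathbf r\text{-chains}}\{t\in V^{\otimes k}: t\text{ is alternating in each }B_i\}.$$
If some $r_i\ge d$, then $I^k_{\mathbf r}=0$. Otherwise, let $e$ be the least number of consecutive groups into which $r_1,\dots,r_m$ can be divided so that each group has sum at most $d-1$.

**Theorem B.**

1. *There is an orthogonal decomposition $V^{\otimes k}=P^k_{\mathbf r}\oplus I^k_{\mathbf r}$. In defining $I^k_{\mathbf r}$, one may require $B_i$ to be a pair of adjacent positions whenever $r_i=1$.*
2. *The good words form a basis of $V^{\otimes k}/I^k_{\mathbf r}$. If all $r_i<d$, then $I^k_{\mathbf r}\ne0$ exactly when $k\ge n+e$.*
3. *Let $\lambda\vdash k$ have at most $d$ rows. The multiplicity of $\mathbb S_\lambda V$ in $P^k_{\mathbf r}$ is the number of standard tableaux of shape $\lambda$ admitting a cutting such that, for every $i$, the entries in $L_i$ rectify to a tableau with at most $r_i$ rows.*
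4. *Consider concatenations of $m$ piecewise $C^1$ paths, the $i$-th contained in some affine subspace of dimension at most $r_i$. Their level $k$ signatures span $P^k_{\mathbf r}$, and their vanishing ideal is $I_{\mathbf r}=\bigoplus_kI^k_{\mathbf r}$.*

For $\mathbf r=(1,\dots,1)$, part 1 is (1). For $m=1$, it is the classical result of [DP, Gr]. As an example of the remaining cases, consider paths in $\mathbb R^3$ made of two planar pieces. Their first relations occur in level 6 and form the line $\Lambda^3V\otimes\Lambda^3V$.

**Halfshuffle generation.** Write $\mathbin{\sqcup\!\sqcup}$ for the shuffle product. The halfshuffles on $T_+$ are defined by
$$g\succ(ua)=(g\mathbin{\sqcup\!\sqcup} u)a,\qquad (au)\prec g=a(u\mathbin{\sqcup\!\sqcup} g),\tag{3}$$
where $a$ is a letter and $u$ is a possibly empty word. A *halfshuffle ideal* is a subspace of $T_+$ that is a two-sided ideal for both products. Each $I_{\mathbf r}$ is one.

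**Theorem C.** *Suppose all $r_i<d$. Then $I_{\mathbf r}$ is a finitely generated halfshuffle ideal if and only if $n\le2$. More precisely:*

1. *$I_{(1)}$ is generated by $\Lambda^2V$, and $I_{(2)}$ by $\Lambda^3V$. The ideal $I_{(1,1)}$ is generated by $\Lambda^3V$ and $\Lambda^2V\otimes\Lambda^2V$.*
2. *If $n\ge3$ and $k\ge n+e$, then every homogeneous generating set contains at least $\binom{k-e-3}{n-3}$ elements of level $k$. Thus new generators are needed in every level in which $I_{\mathbf r}$ is nonzero.*

The case $\mathbf r=(1,1)$ proves Conjecture 5.3 of [LP]; for $d=1$ that ideal is zero. The case $\mathbf r=(1,\dots,1)$ answers the finite generation question of [LP] negatively for all $m\ge3$ and $d\ge2$.

**Remark.** Theorems A and B depend on the families of partitions chosen. For $d=3$ and $k=4$, consider the orthogonal complement of
$$\mathrm{Sym}_{12|3|4}+\mathrm{Sym}_{1|2|34}+\mathrm{Sym}_{13|24}.$$
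It is a proper subspace of $\mathrm{Alt}_{12|34}$ and contains $\Lambda^2(\Lambda^2V)\neq0$. Yet it contains no nonzero $\mathrm{Alt}_\rho$. Indeed, if a block of $\rho$ meets both $\{1,2\}$ and $\{3,4\}$, then $\mathrm{Alt}_\rho\cap\mathrm{Alt}_{12|34}=\Lambda^4V=0$. Otherwise $\mathrm{Alt}_\rho\supseteq\mathrm{Alt}_{12|34}$.

## 2. Proof of Theorem A

Let $s_i=(i\;\,i+1)\in\mathfrak S_k$ for $i<k$, and let $s_k=(k\;1)$. Let $M$ be a finite-dimensional real representation of $\mathfrak S_k$ with an invariant inner product. Put $X_i=\ker(1-s_i)$, so that $X_i^\perp=\ker(1+s_i)$. Define
$$M(C)=\bigcap_{i\notin C}X_i,\qquad S(M)=\sum_{\varnothing\ne C\in\Delta}M(C),\qquad A(M)=\sum_{\substack{N\notin\Delta\\ N\ne[k]}}\ \bigcap_{i\in N}X_i^\perp .$$
For $M=V^{\otimes k}$, the last two spaces are $S_\Delta$ and $A_\Delta$. In general,
$$A(M)^\perp=\bigcap_{\substack{N\notin\Delta\\ N\ne[k]}}\ \sum_{i\in N}X_i .\tag{4}$$

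If $C\in\Delta$ and $N\notin\Delta$, there is an $i\in N\setminus C$. Hence $S(M)\subseteq A(M)^\perp$.

Define $R_\Delta=(S_\Delta+A_\Delta)^\perp$. It is $\mathrm{GL}(V)$-stable because $\mathrm{GL}(V)$ is closed under transposition. Let $M_\lambda$ be the irreducible representation of $\mathfrak S_k$ of shape $\lambda$. The constructions $S$ and $A$ commute with direct sums, so Schur–Weyl duality gives
$$R_\Delta\cong\bigoplus_{\lambda\vdash k}\mathbb S_\lambda V\otimes\bigl(A(M_\lambda)^\perp/S(M_\lambda)\bigr).\tag{5}$$

Let $\mathfrak h=\{x\in\mathbb R^k:\sum x_i=0\}$. The hook representations are $M_{(k-j,1^j)}=\Lambda^j\mathfrak h$ for $0\le j<k$. We compute the quotients in (5) for hooks and non-hooks separately.

### 2.1 Hooks

**Proposition 1.** *If $M=\Lambda^j\mathfrak h$ with $0\le j<k$, then $A(M)^\perp/S(M)\cong\widetilde H_{j-1}(\Delta)$.*

*Proof.* The linear forms $y_i=x_i-x_{i+1}$, with indices modulo $k$, identify $\mathfrak h$ with the hyperplane $\sum y_i=0$ in a second copy $E$ of $\mathbb R^k$. Regard $\Lambda^jE$ as the space of $(j-1)$-chains in the augmented chain complex of the full simplex on $[k]$. Its boundary map $\partial$ is contraction with $\sum y_i$.

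For nonempty $C$, let $E_C\subseteq E$ be the corresponding coordinate subspace. The form $\sum y_i$ is nonzero on $E_C$, so
$$\Lambda^j(\mathfrak h\cap E_C)=\Lambda^jE_C\cap\ker\partial=\partial\,\Lambda^{j+1}E_C .$$
In particular, $M$ is the space of all $(j-1)$-cycles of the simplex.

The transposition $s_i$ acts on $\mathfrak h$ as a reflection with mirror $\mathfrak h\cap\ker y_i$. Hence $X_i=\Lambda^j(\mathfrak h\cap\ker y_i)$, the space of cycles that do not involve the vertex $i$. Thus $M(C)=\partial\,\Lambda^{j+1}E_C$ for nonempty $C$. Summing over $C\in\Delta$ shows that $S(M)$ is the space of $(j-1)$-boundaries of $\Delta$.

If $N\ne[k]$, the forms $y_i$ with $i\in N$ are linearly independent on $\mathfrak h$. Extending them to a coordinate system shows that $\sum_{i\in N}X_i$ is the kernel, on $M$, of contraction with $\bigwedge_{i\in N}y_i$. This kernel consists of the cycles in which no simplex containing $N$ occurs. For $N=[k]$, that condition holds automatically because $j<k$. By (4), $A(M)^\perp$ is therefore the space of $(j-1)$-cycles of $\Delta$. ∎

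### 2.2 Non-hooks

We show that all $k$ subspaces $X_i$ are coordinate subspaces for a common basis. The use of exact complexes for this purpose follows [PP, Chapter 1]. The use of the Steinberg torus is suggested by [DPS, ARR].

For $C\subseteq[k]$, define a cochain complex $K(C)$ by
$$K^p(C)=\bigoplus_{B\subseteq C,\ |B|=p}M(B).$$
For $j\notin B$, the component $M(B)\to M(B\cup\{j\})$ of the differential is the inclusion multiplied by $(-1)^{|\{b\in B:\,b<j\}|}$. For $i\in C$, the summands with $i\in B$ form a subcomplex $K(C,i)$. The quotient is $K(C\setminus\{i\})$.

**Lemma 2.** *For every $M$, the complex $K(C,i)$ has no cohomology in degrees below $|C|$.*

*Proof.* The complex is additive in $M$, and every irreducible representation is a summand of $(\mathbb R^k)^{\otimes k}$. So we may take $M=(\mathbb R^k)^{\otimes k}$.

There is a basis of $M$ such that each $X_j$ with $j\ne i$ is spanned by basis vectors. By rotation it suffices to show this for $i=k$, where we use the basis from [LP]. For a word $w$, let $b_w$ be the sum of the distinct words obtained by rearranging letters within the maximal weakly increasing runs of $w$. The lexicographically smallest term of $b_w$ is $w$, so the $b_w$ form a basis. If $j<k$ and $w_j\le w_{j+1}$, then $b_w\in X_j$. There are exactly $\dim X_j$ such words.

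For a basis vector $b$, put $D(b)=\{i\}\cup\{j\ne i:b\notin X_j\}$. If $i\in B$, then $M(B)$ is spanned by the $b$ with $D(b)\subseteq B$. So $K(C,i)$ is a direct sum of complexes, one for each $b$, with bases $\{B:D(b)\subseteq B\subseteq C\}$. Up to signs and a shift, each nonzero summand is the augmented cochain complex of the simplex on $C\setminus D(b)$. It is acyclic unless $D(b)=C$, in which case it lies in degree $|C|$. ∎

**Lemma 3.** *If $M$ is irreducible and not a hook, then $K([k])$ is acyclic.*

*Proof.* Let $Q=\mathfrak h\cap\mathbb Z^k$. We use the following standard facts about the affine Weyl group $Q\rtimes\mathfrak S_k$ [Hu, Chapter 4].

- The simplex $F=\{x\in\mathfrak h:x_1\ge x_2\ge\dots\ge x_k\ge x_1-1\}$ meets each orbit exactly once, and its images triangulate $\mathfrak h$.
- The stabilizer of a point of $F$ is generated by the reflections in the walls of $F$ containing that point.

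The reflection in the wall given by the $i$-th inequality has linear part $s_i$. Label the vertex opposite this wall by $i$, and extend the labelling equivariantly to the triangulation. For nonempty $C$, let $F_C$ be the face of $F$ with vertex labels $C$. It lies in exactly the walls $i\notin C$.

The triangulation descends to a cell structure on the torus $\mathfrak h/Q$. The cells with label set $C$ form the $\mathfrak S_k$-set $\mathfrak S_k/\langle s_i:i\notin C\rangle$. Orient every cell by the order of its labels. The group preserves these orientations. Evaluation on the cells $F_C$ therefore gives
$$\mathrm{Hom}_{\mathfrak S_k}\bigl(C^{\mathrm{cell}}_{p-1}(\mathfrak h/Q),M\bigr)\cong K^p([k])\qquad(p\ge1),$$
compatibly with the differentials. Also $K^0([k])=M^{\mathfrak S_k}=0$.

The functor $\mathrm{Hom}_{\mathfrak S_k}(-,M)$ is exact, and $H_q(\mathfrak h/Q;\mathbb R)\cong\Lambda^q\mathfrak h$ equivariantly. Hence, for $p\ge 1$,
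$$H^p(K([k]))\cong\mathrm{Hom}_{\mathfrak S_k}(\Lambda^{p-1}\mathfrak h,M)=0.\qquad∎$$

**Proposition 4.** *Let $M$ be irreducible and not a hook. There is a decomposition $M=\bigoplus_{B\subseteq[k]}U_B$ with $M(C)=\bigoplus_{B\subseteq C}U_B$ for all $C$. Moreover, $A(M)^\perp=S(M)$ for every $\Delta$.*

*Proof.* We claim that $H^p(K(C))=0$ for $p<|C|$. Lemma 3 gives this for $C=[k]$. Suppose it holds for $C$, and let $i\in C$. In the exact sequence
$$H^p(K(C))\to H^p(K(C\setminus\{i\}))\to H^{p+1}(K(C,i)),$$
both outer terms vanish for $p<|C|-1$, the second by Lemma 2. The claim follows by downward induction.

Choose a complement $U_C$ to $\sum_{B\subsetneq C}M(B)$ in $M(C)$. By induction on $|C|$, we have $M(C)=\sum_{B\subseteq C}U_B$. Since $U_C\cong H^{|C|}(K(C))$, the claim gives
$$\dim U_C=\sum_{B\subseteq C}(-1)^{|C\setminus B|}\dim M(B).\tag{6}$$
Möbius inversion yields $\sum_C\dim U_C=\dim M([k])=\dim M$. So the sum of the $U_C$ is direct.

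Since $M$ is not the trivial representation, $U_\varnothing=0$, and hence $S(M)=\bigoplus_{B\in\Delta}U_B$. Since $M$ is not the sign representation, $\sum_{i\in[k]}X_i=M$, so the restriction $N\ne[k]$ in (4) may be dropped. Finally, $X_i=\bigoplus_{B\not\ni i}U_B$. Therefore
$$A(M)^\perp=\bigcap_{N\notin\Delta}\ \bigoplus_{B\not\supseteq N}U_B=\bigoplus_{B\in\Delta}U_B=S(M).\qquad∎$$

Substituting Propositions 1 and 4 into (5) gives the formula for $R_\Delta$. The last assertion of Theorem A follows because $\mathbb S_{(k-j,1^j)}V\ne0$ exactly when $j\le d-1$. ∎

**Remarks.** By Young's rule, the right side of (6) for $M=M_\lambda$ is the coefficient of $s_\lambda$ in the affine ribbon Schur function of [ARR]. Proposition 4 thus realizes their nonnegative coefficients as dimensions in a decomposition of $M_\lambda$ itself.

Formula (2) also has a meaning for paths. Let $1\le m<k$, and consider paths with $m+1$ segments whose first and last segments are parallel. Rescaling the segments independently shows that their level $k$ signatures have the same span as the level $k$ tensors
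$$v_1^{\otimes a}\otimes v_2^{\otimes k_2}\otimes\dots\otimes v_m^{\otimes k_m}\otimes v_1^{\otimes b}.$$
By polarization, this span is $\mathrm{CS}^k_m$. So the last two summands of (2) are exactly the level $k$ relations of these paths.

## 3. Proof of Theorem B

We combine a greedy cutting procedure with the leading word argument of [LP, Lemma 2.3].

**Orthogonality.** Fix a cutting with $L_i=(c_{i-1},c_i]$, where $c_0=0$ and $c_m=k$. Every $\mathbf r$-chain satisfies
$$B_i\subseteq L_i\quad\text{for some }i.\tag{7}$$
To see this, take the least $i$ with $\max B_i\le c_i$. If $i>1$, then $\min B_i\ge\max B_{i-1}>c_{i-1}$.

Let $Y$ be the span of the tensors $v_1\otimes\dots\otimes v_k$ for which some cutting satisfies
$$\dim\operatorname{span}\{v_j:j\in L_i\}\le r_i\quad\text{for all } i.$$
Symmetric tensors are spanned by tensor powers of vectors, so $P^k_{\mathbf r}\subseteq Y$. Given a generator of $Y$ and a chain, (7) shows that the antisymmetrizer on some $B_i$ kills the generator. Antisymmetrizers are self-adjoint, so
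$$P^k_{\mathbf r}\subseteq Y\subseteq(I^k_{\mathbf r})^\perp.\tag{8}$$

**Greedy cutting.** Fix a word $w$ and put $c_0=0$. For $i=1,\dots,m$, let $c_i\in[c_{i-1},k]$ be maximal such that $w$ has no strictly decreasing subsequence of length $r_i+1$ in $(c_{i-1},c_i]$.

*Case 1: $c_m=k$.* Colour each position $p\in L_i=(c_{i-1},c_i]$ by the length of the longest strictly decreasing subsequence in $L_i$ that ends at $p$. At most $r_i$ colours occur in $L_i$, and $w$ is weakly increasing on each colour class in $L_i$. These classes form an $\mathbf r$-partition. By (7), $w$ is good.

Let $p_w\in P^k_{\mathbf r}$ be the sum of the distinct rearrangements of $w$ within these classes. Its lexicographically smallest word is $w$.

*Case 2: $c_m<k$.* By maximality, $w$ is strictly decreasing on some $B_i\subseteq(c_{i-1},c_i+1]$ of size $r_i+1$. If $r_i=1$, we can and do take $B_i=\{c_i,c_i+1\}$. Since $\max B_i\le c_i+1\le\min B_{i+1}$, these sets form a chain. So $w$ is bad.

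Merge consecutive members of the chain that share a position. This gives disjoint sets, and $w$ is strictly decreasing on each. Let $a_w\in I^k_{\mathbf r}$ be the signed sum of the rearrangements of $w$ within these sets. Its lexicographically largest word is $w$.

**Parts 1 and 2.** The $p_w$ are linearly independent, and so are the $a_w$. There are $d^k$ of them in total. By (8), they are bases of $P^k_{\mathbf r}$ and $I^k_{\mathbf r}$ respectively, and both inclusions in (8) are equalities. Our choice of $B_i$ for $r_i=1$ gives the remaining assertion of part 1.

The leading words of the basis $(a_w)$ are exactly the bad words. Hence the good words form a basis of the quotient.

Suppose that merging a chain gives $g$ sets. They correspond to a division of $r_1,\dots,r_m$ into $g$ consecutive groups. Each set has size one more than the sum of its group, so together they occupy $n+g$ positions. A word can be strictly decreasing on all of them exactly when each has size at most $d$. Thus a bad word of length $k$ exists exactly when $k\ge n+e$.

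**Part 3.** By parts 1 and 2, the character of $P^k_{\mathbf r}$ is $\sum_{w\text{ good}}z_{w_1}\cdots z_{w_k}$. By (7) and the two cases above, $w$ is good exactly when, for some cutting, no factor $w|_{L_i}$ has a strictly decreasing subsequence of length $r_i+1$.

We use two standard properties of the RSK correspondence [Fu, §§3.1, 5.1].

- The number of rows in the RSK shape of a word is the length of its longest strictly decreasing subsequence.
- For an interval $L$, the recording tableau of $w|_L$, with entries in $L$, is the rectification of the part of the recording tableau of $w$ with entries in $L$.

So $w$ is good exactly when its recording tableau satisfies the condition in part 3. The words with a fixed recording tableau of shape $\lambda$ contribute the Schur polynomial $s_\lambda(z_1,\dots,z_d)$ to the character. This proves part 3.

**Part 4.** For a path in the stated class, the integrand of $\sigma^{(k)}$ lies in $Y=P^k_{\mathbf r}$ almost everywhere.

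Conversely, let $v_1\otimes\dots\otimes v_k$ be a generator of $Y$. The piecewise linear path with segments $t_1v_1,\dots,t_kv_k$ belongs to the class for all real $t_j$. Its signature is $\exp(t_1v_1)\cdots\exp(t_kv_k)$. The coefficient of $t_1\cdots t_k$ is $v_1\otimes\dots\otimes v_k$, which therefore lies in the span of the level $k$ signatures.

The class is closed under dilations, so its vanishing ideal is graded. By part 1 it equals $I_{\mathbf r}$. ∎

## 4. Proof of Theorem C

Write $I=I_{\mathbf r}$. It lies in levels at least 2. For letters $a,b$, a word $u$ and $g\in T$, define the *inner shuffle*
$$(aub)\star g=a(u\mathbin{\sqcup\!\sqcup} g)b,$$
and extend linearly. Let $f$ have level at least 2 and let $g$ be a nonempty word. Sorting the shuffles in (3) by the position of the first, respectively last, letter of $f$ gives
$$g\succ f=\sum_{g=g'g''}g'\,(f\star g''),\qquad f\prec g=\sum_{g=g'g''}(f\star g')\,g''.\tag{9}$$

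By its definition, $I$ is closed under inserting a fixed letter at a fixed position of a homogeneous tensor. Hence it is closed under concatenation, shuffle and inner shuffle with any word. Put
$$D=VI+IV+I\star T_+\subseteq I.$$
By (3) and (9), $D$ contains all four halfshuffle products of an element of $I$ with an element of $T_+$. In particular, $I$ is a halfshuffle ideal.

### 4.1 Generation for $n\le2$

Let $J\subseteq I$ be the halfshuffle ideal generated by the spaces listed in part 1. For a letter $a$ we have $fa=f\succ a$ and $af=a\prec f$. So $J$ is closed under concatenation on both sides.

We prove $J=I$ by induction on the level. In the level under consideration, the induction hypothesis gives $VI+IV\subseteq J$. Write $\equiv$ for congruence modulo $VI+IV$. It suffices to show that each member of a set generating $I$ under concatenation is congruent to an element of $J$ of the same level.

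**The case $\mathbf r=(1)$.** By Theorem B(1), $I$ is the commutator ideal $\mathfrak c=T(\Lambda^2V)T$. Thus $I=J$.

**The case $\mathbf r=(1,1)$.** By Theorem B(1),
$$I=T(\Lambda^3V)T+\mathfrak c\,\mathfrak c.$$
Fix letters $a,b,a',b'$. For a word $v$, put
$$\omega(v)=avb-bva,\qquad \omega'(v)=a'vb'-b'va'.$$
These tensors lie in $\mathfrak c$. Write $\omega,\omega'$ for their values at the empty word. We must treat the tensors $\omega u\omega'$, where $u$ is a word.

We have
$$\omega(v)-\omega v=a(vb-bv)-b(va-av)\in V\mathfrak c,$$
and similarly $\omega'(v)-v\omega'\in\mathfrak cV$. Since $\mathfrak c\,\mathfrak c\subseteq I$, every factorization $u=u_1u_2u_3$ satisfies $\omega(u_1)\,u_2\,\omega'(u_3)\equiv\omega u\omega'$. Therefore
$$(\omega\omega')\star u=\sum_{u=u_1u_2u_3}\omega(u_1)\,u_2\,\omega'(u_3)\equiv\binom{|u|+2}{2}\,\omega u\omega'.$$
If $u$ is empty, the left side is one of the generators of $J$. Otherwise, by (9), it is congruent to $u\succ(\omega\omega')\in J$. This completes the case.

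**The case $\mathbf r=(2)$.** Under concatenation, $I$ is generated by the tensors
$$\Omega(u,v)=\sum_{\tau\in\mathfrak S_3}\operatorname{sgn}(\tau)\,a_{\tau(1)}\,u\,a_{\tau(2)}\,v\,a_{\tau(3)},$$
where the $a_i$ are letters and $u,v$ are words. Write $\Omega=\Omega(\varnothing,\varnothing)\in\Lambda^3V$. For a letter $b$, the full alternation of $ba_1a_2a_3$ is
$$b\,\Omega-\Omega(b,\varnothing)+\Omega(\varnothing,b)-\Omega\,b\in\Lambda^4V\subseteq V(\Lambda^3V).$$
Thus $\Omega(b,\varnothing)-\Omega(\varnothing,b)\in V(\Lambda^3V)+(\Lambda^3V)V$.

Inserting $u$ after the first position and $v$ before the last gives $\Omega(ub,v)\equiv\Omega(u,bv)$. So the class of $\Omega(u,v)$ depends only on the word $uv$, and
$$\Omega\star(uv)=\sum_{u'v'=uv}\Omega(u',v')\equiv(|uv|+1)\,\Omega(u,v).$$
As before, the left side is a generator of $J$ or is congruent to $(uv)\succ\Omega\in J$. This proves part 1.

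### 4.2 New generators in every level for $n\ge3$

Let $G$ be a homogeneous generating set of $I$. The space $\operatorname{span}G+D$ is a halfshuffle ideal contained in $I$, so it equals $I$. Hence $G$ has at least $\dim(I/D)_k$ elements of level $k$. We bound this dimension from below.

Define the *weight* of a word to be its number of letters different from $1$. Both $I$ and $D$ are graded by weight and level. The basis vector $a_w$ of Section 3 has the same weight as $w$.

**Step 1: the lowest weight part of $I$.** Let $w$ be a bad word with chain $(B_i)$. The sets $B_i\setminus\{\max B_i\}$ are disjoint, occur from left to right, and carry letters greater than $1$. So $w$ has weight at least $n$.

Suppose its weight is exactly $n$. Deleting all the $1$'s then leaves a word $u=u_1\cdots u_m$, where $u_i$ is a strictly decreasing word of length $r_i$ in $\{2,\dots,d\}$. Call such a word $u$ *admissible*, and let $e(u)$ be its number of maximal strictly decreasing runs.

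The position $\max B_i$ must either carry a $1$ in the gap following $u_i$, or be the first position of $u_{i+1}$. The second option is available exactly when no run of $u$ ends at the end of $u_i$. It follows that the bad words of weight $n$ are exactly the words obtained from an admissible $u$ by inserting $1$'s into its $n+1$ gaps, with at least one $1$ directly after each maximal run.

Let $W$ be the weight $n$ part of $I$. Its Hilbert series by level is therefore
$$h(t)=\sum_{u\text{ admissible}}\frac{t^{\,n+e(u)}}{(1-t)^{n+1}}.\tag{10}$$

**Step 2: removing concatenations.** Write $x$ for the letter $1$. We claim that
$$xW\cap Wx=xWx .$$
The inclusion $\supseteq$ is clear. An element of the left side has the form $xfx$ with $xf\in W$. By Theorem B(2), we can write $f=f_0+f_1$, where $f_1\in I$ and $f_0$ is a combination of good words.

Prepending $1$ to a good word gives a good word, because $1$ cannot begin a strictly decreasing sequence of length at least 2. So $xf_0\in I$ is a combination of good words, which forces $f_0=0$. Thus $f\in W$, proving the claim.

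Consequently, $\overline W=W/(xW+Wx)$ has Hilbert series $(1-t)^2h(t)$.

**Step 3: removing inner shuffles.** The ideal $I$ is zero in weights below $n$, and $f\star x^j=\frac1j(f\star x^{j-1})\star x$. So the weight $n$ part of $D$ is
$$xW+Wx+W\star x.$$
The identities $(xf)\star x=x(x\succ f)$ and $(fx)\star x=(f\prec x)x$ show that inner shuffle with $x$ induces a map $\overline W_{k-1}\to\overline W_k$. Its cokernel is the weight $n$ part of $(I/D)_k$. By (10),
$$\dim(I/D)_k\ \ge\ [t^k]\,(1-t)^3h(t)\ =\ [t^k]\sum_{u\text{ admissible}}\frac{t^{\,n+e(u)}}{(1-t)^{n-2}}.\tag{11}$$

For $n\ge3$, every summand in (11) has nonnegative coefficients. Divide $r_1,\dots,r_m$ into $e$ consecutive groups with sums $q_1,\dots,q_e\le d-1$. Let $u$ be the concatenation of the words $(q_j+1,q_j,\dots,2)$ for $j=1,\dots,e$. This word is admissible and has $e(u)=e$. For $k\ge n+e$, its summand contributes
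$$\binom{k-e-3}{n-3}\ge1$$
to (11). This proves part 2.

Finally, the homogeneous components of a finite generating set of $I$ would form a finite homogeneous generating set. So $I$ is not finitely generated when $n\geq 3$. ∎
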